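\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\catO}{\mathbb{O}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nhat}{\widehat{\mathrm{N}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ehat}{\widehat{\mathcal{E}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\OpCat}{\mathtt{OpCat}}
\newcommand{\MOpCat}{\mathtt{MOpCat}}
\newcommand{\Mod}{\mathtt{Mod}}
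\newcommand{\PrSh}{\mathtt{Pr}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Fam}{\operatorname{Fam}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\fib}{\varphi}

\title{Operadic categories up to equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batanin, Kock and Weber identify operadic categories with certain
pseudo-simplicial groupoids, singled out by strict equalities and a shuffle
condition. We prove an equivalence-invariant theorem in which neither occurs:
the localisation of the category of operadic categories at the operadic
equivalences is the $(2,1)$-category of complete, holonomy-free weak operadic
categories. Holonomy is the exact obstruction to making the fibre axioms
strict. It vanishes for bar constructions of operads and for all categories
with kernels, but not in general. We also classify what is obtained when only
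the shuffle condition is dropped, and show that it is more than the operadic
nerves, even up to equivalence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

In an operadic category, as introduced by Batanin and Markl~\cite{BM}, each
object has a finite ordinal as cardinality, and each morphism has one fibre for
every element of the cardinality of its codomain. Such a category governs a
species of operad. The axioms are equations between objects: a fibre of a fibre
map must \emph{be} a fibre. The structure therefore cannot be transported along
equivalences of categories, and already in \cite{BM} the hope was expressed for
a coherence theorem comparing it with a weak version.

After reformulations by Lack~\cite{Lack} and Garner--Kock--Weber~\cite{GKW},
Batanin, Kock and Weber~\cite{BKW} encoded the whole structure in one
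pseudo-simplicial groupoid, the operadic nerve. Let $\SSS$ be the
free-symmetric-monoidal-groupoid monad. Their Main Theorem says that the
category $\OpCat$ of operadic categories is isomorphic to the category of pairs
$(X,\mathcal C)$, where $\mathcal C$ is a category with chosen local terminal
objects and $X$ is a pseudo-simplicial symmetric strict monoidal groupoid, such
that
\begin{enumerate}
\item without its top face operators, $X$ is \emph{equal} to $\SSS$ of the
augmented nerve of $\mathcal C$;
\item the only non-identity coherence cells are those for two top faces;
\item these cells are shuffle permutations.
\end{enumerate}
None of these conditions is invariant under equivalence. In their Outlook the
authors propose to define \emph{weak} operadic categories by freeness and a
Segal condition alone. They do not determine how the weak notion relates to the
strict one.

Two other works address the same difficulty. Markl~\cite{Markl} removes the
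linear orders from the cardinalities, for operadic categories equipped with a
cleavage; the fibre axioms remain strict. Markl and Trnka~\cite{MT} propose
categories with kernels as weak unary operadic categories, since for kernels the
fibre axioms hold only up to isomorphism.

\subsection*{Contributions of this paper}

We determine the relation between the weak and the strict notions, on objects,
morphisms and $2$-cells. A \emph{weak operadic category} is a pseudo-simplicial
symmetric monoidal groupoid which, without its top faces, is equivalent to
$\SSS Y$, where the decalage $Y_{\bullet+1}$ is a Segal groupoid
(Definition~\ref{def:weak}). We think of $Y_1$ as the groupoid of objects and of
$Y_2$ as the groupoid of morphisms.

\medskip
\emph{Rectification.} A \emph{marking} of an operadic category $\catO$ is a
groupoid $G$ of morphisms with trivial fibres, closed under taking fibre maps. A
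marked operadic category has a nerve $\N(\catO,G)$, whose simplices are chains
in $\catO$ and whose isomorphisms come from $G$. The smallest marking gives the
operadic nerve $\N\catO$ of \cite{BKW}. The largest gives the \emph{completed
nerve} $\Nhat\catO$.

Two properties of a weak operadic category are relevant. It is
\emph{separated} if, roughly, $Y_{\bullet+1}$ presents an ordinary category of
which $Y_1$ is a subgroupoid. It is \emph{holonomy-free} if no nontrivial
automorphism of an object fixes a presentation of that object as an iterated
fibre. The precise definitions are \ref{def:sep} and \ref{def:hol}.

\medskip
\noindent\textbf{Rectification Theorem.} (\ref{thm:rect}) \emph{A weak operadic
category is equivalent to the nerve of a marked operadic category if and only if
it is separated and holonomy-free.}

\medskip
\emph{Localisation.} Call a strict operadic functor an \emph{operadic
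equivalence} if it is fully faithful, reflects the chosen local terminals, and
is surjective on objects up to isomorphisms with trivial fibres. Such functors
induce equivalences between categories of operads
(Corollary~\ref{cor:operads}). A separated weak operadic category is
\emph{complete} if every invertible morphism with trivial fibres comes from
$Y_1$.

\medskip
\noindent\textbf{Main Theorem.} (\ref{thm:main}) \emph{The completed nerve
exhibits the $(2,1)$-category of complete, holonomy-free weak operadic
categories as the $\infty$-categorical localisation of $\OpCat$ at the operadic
equivalences.}

\medskip
Conditions (1)--(3) have disappeared, the groupoids $Y_n$ need not be discrete,
and every remaining hypothesis is invariant under equivalence. The holonomy
condition cannot be omitted (Example~\ref{ex:hol}). It does hold for every
pointed category with kernels, so each of these is equivalent to a strict
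operadic category whose fibres are the kernels (Corollary~\ref{cor:ker}).

\medskip
\emph{The shuffle condition.} The theorem of \cite{BKW} reappears as
Theorem~\ref{thm:ordered}, where the shuffle condition has become a structure,
namely a map to $\N\Fin$. Without it one obtains precisely the marked operadic
categories in which permutations lift uniquely and act freely on objects
(Theorem~\ref{thm:cloven}). Their nerves are not all equivalent to operadic
nerves (Example~\ref{ex:inv}).

\medskip
\emph{Sources of the method.} We work with presheaves on the category of level
trees, which goes back to Barwick~\cite{Barwick}; see also \cite{CHH}. The
passage between such presheaves and levelwise free symmetric monoidal objects is
modelled on the treatment of $\infty$-operads by Haugseng--Kock~\cite{HK} and
Barkan--Steinebrunner~\cite{BS}. Completeness is adapted from Rezk~\cite{Rezk}.
A category of fibre inclusions was introduced by Hackney~\cite{Hackney} for
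$2$-Segal sets. Rigidifying an object by a presentation of it is the idea behind
the left adjoint splitting of a fibration and the local universes of
Lumsdaine--Warren~\cite{LW}.

\subsection*{Outlook}

All our results concern groupoids. We do not treat the operadic
$\infty$-categories proposed in \cite{BKW}. Nor do we decide whether weak
operadic categories with holonomy can be presented by some strict kind of
operadic $2$-category.

\section{Operadic categories and markings}

Operadic categories and groupoids are small. Pullbacks and fibres of groupoids
are homotopy pullbacks and homotopy fibres, and \emph{discrete} means equivalent
to a set.

\subsection*{The axioms}

Let $\Fin$ be the category of the sets $n=\{1,\dots,n\}$, $n\ge0$, and all maps.
For $g:n\to k$ and $i\in k$, let $\epsilon:g^{-1}(i)\to n$ be the monotone
injection in $\Fin$ whose image is the preimage of $i$. This defines functors
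$\fib_{k,i}:\Fin/k\to\Fin$.

\begin{definition}[\cite{BM}, in the form of \cite{GKW}]
An \emph{operadic category} is a category $\catO$ with a chosen terminal object
in each connected component (the \emph{trivial} objects), a functor
$|-|:\catO\to\Fin$, and functors $\fib_{R,i}:\catO/R\to\catO$ for $R\in\catO$
and $i\in|R|$. The values of $\fib_{R,i}$ are written $g^{-1}(i)$ on objects
(\emph{fibres}) and $f_i$ on morphisms (\emph{fibre maps}). The axioms are:
\begin{enumerate}[(A1)]
\item Trivial objects have cardinality $1$.
\item The fibres of an identity are trivial.
\item The functor $|-|$ intertwines $\fib_{R,i}$ and $\fib_{|R|,i}$.
\item If $U$ is trivial, then $\fib_{U,1}$ is the domain functor.
\item For $g:S\to R$, $i\in|R|$ and $j\in|g|^{-1}(i)$, the functor
$\fib_{S,\epsilon j}$ is the functor $\catO/S\to\catO/g^{-1}(i)$ induced by
$\fib_{R,i}$, followed by $\fib_{g^{-1}(i),j}$.
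\end{enumerate}
The morphisms of $\OpCat$ are the functors strictly preserving trivial objects,
cardinalities, fibres and fibre maps.
\end{definition}

\subsection*{Markings}

A \emph{quasibijection} is a morphism all of whose fibres are trivial. By (A4),
a quasibijection with trivial codomain is an identity.

\begin{lemma}\label{lem:qb}
If $\rho:S\to S'$ is a quasibijection, then $|\rho|$ is bijective and
$\fib_{S,j}=\fib_{S',|\rho|j}\circ\rho_!$, where $\rho_!:\catO/S\to\catO/S'$ is
composition with $\rho$.
\end{lemma}

\begin{proof}
The first claim follows from (A1) and (A3). For the second, apply (A5) with
$g=\rho$, and then (A4) to the trivial object $\rho^{-1}(|\rho|j)$.
\end{proof}

\begin{definition}
A \emph{marking} of $\catO$ is a subgroupoid $G\subset\catO$ which contains all
objects, consists of quasibijections, and contains all fibre maps of its
morphisms. Marked operadic categories and the strict operadic functors
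preserving markings form a category $\MOpCat$.
\end{definition}

The identities form a marking. So do the invertible quasibijections. Indeed, by
Lemma~\ref{lem:qb} the morphisms $f$ and $\rho f$ have the same fibres, which
gives closure under composites and inverses, and closure under fibre maps
follows from (A5). This \emph{maximal marking} is preserved by all strict
operadic functors, so it embeds $\OpCat$ as a full subcategory of $\MOpCat$.

\section{Weak operadic categories as presheaves on trees}

For a groupoid $Y$, let $\SSS Y$ be the symmetric monoidal groupoid of finite
families of objects of $Y$. A symmetric monoidal groupoid is \emph{free} if it
is equivalent to some $\SSS Y$. One recovers $Y$ as the full subgroupoid of
indecomposable objects, which we call \emph{connected}. A symmetric monoidal
functor between free objects is \emph{free} if it preserves connected objects. A
map $\alpha:[m]\to[n]$ in $\Delta$ is \emph{top-preserving} if $\alpha(m)=n$.

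\begin{definition}\label{def:weak}
A \emph{pre-operadic groupoid} is a pseudofunctor $X$ from $\Delta\op$ to
symmetric monoidal groupoids such that each $X_n$ is free and $\alpha^*$ is free
for top-preserving $\alpha$. Morphisms are the levelwise free pseudonatural
transformations, and $2$-cells are the monoidal modifications. Write
$Y_n=Y_n(X)$ for the groupoid of connected objects of $X_n$.

We call $X$ a \emph{weak operadic category} if the simplicial groupoid
$Y_{\bullet+1}$, obtained by omitting top faces and top degeneracies, is Segal.
We call $X$ \emph{discrete} if all $Y_n$ are discrete.
\end{definition}

A \emph{tree} of height $n$ is a chain of maps of finite sets
$A=(A_0\to\dots\to A_n)$ with $A_n$ a singleton. For $\alpha:[m]\to[n]$ and
$a\in A_{\alpha m}$, let $A|_{\alpha,a}$ be the tree whose $i$-th level is the
preimage of $a$ in $A_{\alpha i}$. A morphism of trees $B\to A$ consists of
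$\alpha$, an element $a$ called its \emph{root}, and an isomorphism $B\cong
A|_{\alpha,a}$. Morphisms are composed by composing the injections $B_i\to
A_{\alpha i}$. This gives a category $\Lambda$ over $\Delta$. Let
$\PrSh(\Lambda)$ be the $(2,1)$-category of presheaves of groupoids on
$\Lambda$, or equivalently of categories fibred in groupoids over $\Lambda$.

\begin{proposition}\label{prop:trees}
The $(2,1)$-category of pre-operadic groupoids is equivalent to
$\PrSh(\Lambda)$. If $X$ corresponds to $t:\EE\to\Lambda$, then $Y_n$ is the
fibre of $\EE\to\Delta$ over $[n]$.
\end{proposition}

\begin{proof}
\emph{The category of connected simplices.} Let $\Fam Y$ be the
finite-coproduct completion of $Y$; its maximal subgroupoid is $\SSS Y$.
Symmetric monoidal functors $\SSS Y\to\SSS Y'$ and finite-coproduct-preserving
functors $\Fam Y\to\Fam Y'$ are both equivalent to functors $Y\to\SSS Y'$. By
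the Grothendieck construction, $X$ therefore amounts to a fibration
$\Ehat\to\Delta$ with fibres $\Fam Y_n$, whose transition functors $\alpha^*$
preserve finite coproducts, and preserve connected objects when $\alpha$ is
top-preserving. Morphisms are the cartesian functors over $\Delta$ preserving
fibrewise finite coproducts and connected objects.

Let $\EE\subset\Ehat$ be the full subcategory of connected objects. A morphism
$(z_b)\to(y_a)$ of $\Ehat$ over $\alpha$ is a morphism
$(z_b)\to\coprod_a\alpha^*y_a$ in $\Fam Y_m$. It is thus a function $\phi$ of
index sets together with morphisms $z_b\to y_{\phi b}$ of $\EE$ over $\alpha$.
So $\Ehat$ is recovered from $\EE\to\Delta$, and taking index sets is a functor
$\nu$ from $\Ehat$ to finite sets. It inverts the cartesian morphisms over
top-preserving maps. Morphisms $X\to X'$ correspond to functors
$\Phi:\EE\to\EE'$ over $\Delta$ such that
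\begin{equation}\label{eq:bij}
\nu(\alpha^*y)\longrightarrow\nu(\alpha^*\Phi y)\quad\text{is bijective for all
$\alpha$ and $y$,}
\end{equation}
since this says that the extension of $\Phi$ to families is cartesian. The
$2$-cells are the natural isomorphisms.

\emph{The tree of a simplex.} For $y\in Y_n$, let $t(y)_i$ be $\nu$ of the
restriction of $y$ to $[i]\subset[n]$. These sets form a tree, functorially in
$y\in\EE$. Any $\alpha$ is a top-preserving map followed by the inclusion of
$[\alpha m]$, so $\nu(\alpha^*y)\cong t(y)_{\alpha m}$. Let $y|_{\alpha,a}\to y$
be the summand indexed by $a\in t(y)_{\alpha m}$. The same remark, applied to
the restrictions of $\alpha$ to initial segments, gives
$t(y|_{\alpha,a})\cong t(y)|_{\alpha,a}$. The universal property of $\alpha^*y$
reads:
\begin{itemize}
\item[$(*)$] every morphism $z\to y$ over $\alpha\beta$ factors through
$y|_{\alpha,a}\to y$ by a morphism over $\beta$, for a unique $a$ and in a
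unique way.
\end{itemize}
The same holds in $\Lambda$, with the same $a$. Hence the morphisms
$y|_{\alpha,a}\to y$ are $t$-cartesian. Up to isomorphism they are all the
morphisms of $\EE$, and they lift all morphisms of $\Lambda$ with target $t(y)$.
So $t$ is, up to equivalence, fibred in groupoids.

Conversely, let $\EE\to\Lambda$ be fibred in groupoids, and build $\Ehat$ from
families as above. Property $(*)$ lifts from $\Lambda$ to $\EE$. It says that
the family $(y|_{\alpha,a}\to y)_a$ is a cartesian lift of $\alpha$, and this
family has one member if $\alpha$ is top-preserving. So $\Ehat$ is a
pre-operadic groupoid, and its functor $t$ is the given one.

\emph{Morphisms.} Condition \eqref{eq:bij} holds if and only if there is a
natural isomorphism $t'\Phi\cong t$. Such an isomorphism is unique. Indeed, an
automorphism of $t$ fixes the last level of every tree, and every element of
$t(y)$ is the root of a morphism in the image of $t$. By uniqueness, these
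isomorphisms are also compatible with all $2-$cells. So the mapping groupoids on
the two sides agree.
\end{proof}

From now on we identify $X$ with its presheaf and write $\EE(X)$ for $\EE$.
Products and pullbacks are formed in $\PrSh(\Lambda)$. Objects of $Y_1$ are
\emph{edges}, and $|T|:=t(T)_0$ for an edge $T$. A \emph{unit} is an edge
isomorphic to $s_0v$ for some $v\in Y_0$. A $2$-simplex $f\in Y_2$ has a
\emph{long edge} $d_1f$, and \emph{fibres} $f^{-1}(j)$ for $j\in|d_0f|$, the
summands of $d_2f$. For $x\in Y_n$, we write $x_{in}$ for the edge from vertex
$i$ to vertex $n$.

\section{The nerve of a marked operadic category}

A \emph{chain} of height $n$ in $\catO$ is a diagram $T=(T_0\to\dots\to T_n)$
with $T_n$ trivial. Its cardinality $|T|$ is a tree. For $\alpha:[m]\to[n]$ and
$a\in|T_{\alpha m}|$, put
\[
T|_{\alpha,a}:=\fib_{T_{\alpha m},a}\bigl(T_{\alpha0}\to\dots\to T_{\alpha
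m}\bigr).
\]
This is a chain by (A2). By (A3), the maps $\epsilon$ identify its cardinality
with the restriction of the tree $|T|$. It equals $T\circ\alpha$ for
top-preserving $\alpha$ by (A4), and
$(T|_{\alpha,a})|_{\beta,b}=T|_{\alpha\beta,\epsilon b}$ by (A5). So there is a
presheaf of sets
\[
\N\catO(A)=\{(T,\theta)\mid T\text{ a chain},\ \theta:A\cong|T|\}.
\]

Given a marking $G$, let $\N(\catO,G)(A)$ be the groupoid with these objects,
whose morphisms are the natural transformations $\sigma:T\to T'$ with components
in $G$ and $|\sigma|\theta=\theta'$. To restrict $\sigma$, put
$a'=|\sigma_{\alpha m}|(a)$ and regard both $T\circ\alpha$ and $T'\circ\alpha$
as diagrams over $T'_{\alpha m}$. By Lemma~\ref{lem:qb}, applying
$\fib_{T'_{\alpha m},a'}$ to $\sigma$ gives a transformation
\[
\sigma|_{\alpha,a}:T|_{\alpha,a}\longrightarrow T'|_{\alpha,a'},
\]
with components in $G$. This respects composition of transformations by the same
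lemma, cardinalities by (A3), and identities and composition in $\Lambda$ by
(A4) and (A5).

\begin{definition}
The presheaf $\N(\catO,G)$ is the \emph{nerve} of $(\catO,G)$. For the maximal
marking we write $\Nhat\catO$ and call it the \emph{completed nerve}.
\end{definition}

The groupoid $Y_n(\N(\catO,G))$ is equivalent to the groupoid of chains of
height $n$ and transformations with components in $G$. So the nerve is a weak
operadic category, with $Y_1\simeq G$.

\begin{remark}
The pseudo-simplicial groupoid corresponding to $\N\catO$ is the operadic nerve
of \cite{BKW}. Its top face lists the fibres of a chain, and its coherence cells
are the bijections $\sum_i|g|^{-1}(i)\cong|S|$ assembled from the maps
$\epsilon$, for $g:S\to R$. Thus Proposition~\ref{prop:trees} also gives a short
proof that the operadic nerve is coherent, which in \cite{BKW} rests on
\cite{pita}.
\end{remark}

Put $\Ord:=\N\Fin$. An element of $\Ord(A)$ is a linear order on each level of
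$A$, and restriction takes induced orders. An \emph{ordering} of $X$ is a map
$X\to\Ord$. By naturality, it amounts to an isomorphism-invariant choice of
linear orders on the sets $|T|$ for which all the injections
\begin{equation}\label{eq:inj}
|f^{-1}(j)|\longrightarrow|d_1f|,\qquad f\in Y_2,
\end{equation}
are monotone. For an $X$ satisfying conditions (1) and (2) of the Introduction,
each $|T|$ indexes a list and so comes with an order. The maps \eqref{eq:inj}
are the restrictions of a coherence cell to its blocks, so these orders form an
ordering exactly when the shuffle condition (3) holds. The next result is
therefore the Main Theorem of \cite{BKW} in invariant form.

\begin{theorem}\label{thm:ordered}
The functor $\catO\mapsto(\N\catO\to\Ord)$ is an equivalence from $\OpCat$ to
the full subcategory of $\PrSh(\Lambda)_{/\Ord}$ spanned by the discrete weak
operadic categories.
\end{theorem}

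\begin{proof}
The category of elements of $\Ord$ is equivalent to the category whose objects
are the chains $K$ in $\Fin$ and whose morphisms are the $K|_{\alpha,a}\to K$. A
discrete object over $\Ord$ is a presheaf of sets on this category. It thus
consists of sets $Y_n$, maps $|-|$ from $Y_n$ to chains in $\Fin$, and
functorial operations $y\mapsto y|_{\alpha,a}$ lying over those of $\Fin$.

Consider first the top-preserving operations. The Segal condition makes
$Y_{\bullet+1}$ the nerve of a category $\catO$. By \cite{GKW} (see also
\cite[\S3]{BKW}), an extension of this nerve to all top-preserving maps is the
same as a choice of local terminal objects, and $Y_n$ is then the set of chains
of height $n$. The maps $|-|$ form a functor $\catO\to\Fin$ satisfying (A1).

A $k$-simplex of the nerve of $\catO/R$ is a chain $T_0\to\dots\to T_k\to R\to
U$. Restrict it along $[k+1]\subset[k+2]$ with root $i\in|R|$. The result is a
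$k$-simplex of the nerve of $\catO$, naturally in $[k]$, and this defines
$\fib_{R,i}$. Axiom (A3) is the compatibility with $|-|$. The other axioms
follow from functoriality of restriction.
\begin{itemize}
\item A fibre of an identity is a restriction along a constant map, hence is
degenerate on a vertex. This is (A2).
\item If $R$ is trivial, the chain is top-degenerate, and the inclusion
$[k+1]\subset[k+2]$ is a section of the top codegeneracy. This is (A4).
\item Restricting $T_0\to\dots\to T_k\to S\to R\to U$ twice, with roots $i$ and
$j$, is the same as omitting $R$ and restricting once, with root $\epsilon j$.
This is (A5).
\end{itemize}
Every $\alpha:[m]\to[n]$ is the inclusion $[m]\subset[m+1]$ followed by a
top-preserving map. So all the operations are determined by the above structure,
and the presheaf is $\N\catO$. For the same reason, maps over $\Ord$ are
precisely the strict operadic functors.
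\end{proof}

\section{Covers and holonomy}

\begin{definition}\label{def:sep}
A weak operadic category is \emph{separated} if
\begin{enumerate}[(S1)]
\item $Y_0$ is discrete;
\item $(d_1,d_0):Y_2\to Y_1\times Y_1$ is faithful;
\item $s_0:Y_1\to Y_2$ is full.
\end{enumerate}
It is \emph{complete} if it is separated and every $f\in Y_2$ which is
invertible in the Segal groupoid $Y_{\bullet+1}$, and whose fibres are units, is
isomorphic to some $s_0T$.
\end{definition}

A map $P\to X$ in $\PrSh(\Lambda)$ is the same as a presheaf of groupoids
$x\mapsto P_x$ on $\EE(X)$, where $P_x$ is the fibre over $x$. We call the
elements of $P_x$ \emph{lifts} of $x$.

\begin{definition}
The map $P\to X$ is a \emph{cover} if each $P_x$ is a nonempty set, $P_U$ is a
singleton for each unit $U$, and
\[
P_x\longrightarrow\prod_{0\le i<n}P_{x_{in}}
\]
is bijective for all $n\ge0$ and $x\in Y_n$. A \emph{model} of $X$ is a cover
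with $P$ discrete.
\end{definition}

\begin{lemma}\label{lem:covers}
Covers are stable under pullback and composition, and $X\times\Ord\to X$ is a
cover. If $P\to X$ is a cover and $X$ is discrete, or is a weak operadic
category, then so is $P$.
\end{lemma}

\begin{proof}
Pullback does not change fibres. For a composite $Q\to P\to X$ we have
$Q_x=\coprod_{y\in P_x}Q_y$, and the unique lift of a unit is a unit; the
conditions follow. The map from $\Ord$ to the terminal presheaf is a cover by
inspection, and $X\times\Ord\to X$ is a pullback of it. Finally, the fibres of a
cover are sets, and the Segal maps of $Y_{\bullet+1}(P)$ are pullbacks of those
of $Y_{\bullet+1}(X)$.
\end{proof}

\begin{lemma}\label{lem:nerve}
The nerve $\N(\catO,G)$ is separated, and $\N\catO\to\N(\catO,G)$ is a model.
The nerve is complete if and only if $G$ is maximal.
\end{lemma}

\begin{proof}
A morphism of $G$ with trivial target is an identity. This gives (S1), and shows
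that the units are the trivial objects and have one lift each. Conditions (S2)
and (S3) are clear. A lift of a chain is a transformation into it with
components in $G$, and these components can be chosen freely. Lastly, a morphism
of $\catO$ is isomorphic in $Y_2$ to an identity if and only if it lies in $G$.
\end{proof}

\subsection*{Fibre inclusions}

An \emph{edge of} $x\in\EE(X)$ is a morphism $e:F\to x$ with $F\in Y_1$. It lies
over a pair $i\le p$ of \emph{levels} and has a root in $t(x)_p$. Let $e':F'\to
x$ be a second edge of $x$. We write $e\le e'$ if $e'$ has levels $(i,q)$ with
$p\le q$, and the root of $e$ maps to the root of $e'$. This relation is
preserved by composition with any morphism $x\to x'$.

The \emph{category of fibre inclusions} $\II(X)$ has the objects of $Y_1$. It
has a generating morphism $\langle e,e'\rangle:F\to F'$ for each pair $e\le e'$,
subject to the relations
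\[
\langle e,e\rangle=1,\qquad \langle e',e''\rangle\langle e,e'\rangle=\langle
e,e''\rangle,\qquad \langle we,we'\rangle=\langle e,e'\rangle\quad(w:x\to x').
\]
The assignment $\gamma\mapsto\langle\gamma,1\rangle$ is a functor
$Y_1\to\II(X)$. Put
\[
H(F):=\Bigl(\coprod_{T}\II(X)(F,T)\Bigr)\Big/\sim,
\]
where $\sim$ is generated by $ba\sim a$ for all $a:F\to U$ and $b:U\to T$ with
$U$ a unit. Precomposition makes $H$ a presheaf on $\II(X)$.

\begin{definition}\label{def:hol}
We call $X$ \emph{holonomy-free} if $\Aut_{Y_1}(F)$ acts freely on $H(F)$ for
every edge $F$.
\end{definition}

A \emph{framing} of $X$ is a presheaf of sets on $\II(X)$ whose values are
nonempty, and are singletons on units. It is \emph{free} if every
$\Aut_{Y_1}(F)$ acts freely on its value at $F$.

\begin{lemma}\label{lem:H}
$X$ is holonomy-free if and only if it admits a free framing. In particular, the
condition is invariant under equivalence.
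\end{lemma}

\begin{proof}
The presheaf $H$ is a framing, since $1_F\in H(F)$, and $b\sim1_U$ for every $b$
whose domain is a unit $U$. Given any framing $R$, choose $r_T\in R(T)$ for all
$T$. Then $(c:F\to T)\mapsto c^*r_T$ respects $\sim$, because $R(U)$ is a
singleton. It defines a map of presheaves $H\to R$, so $H$ is free if $R$ is.
\end{proof}

\begin{lemma}\label{lem:framing}
Let $P\to X$ be a cover.
\begin{enumerate}[(a)]
\item The restriction of a lift of $f\in Y_2$ to a fibre of $f$ depends only on
its restriction to the long edge.
\item The presheaf $T\mapsto P_T$ on $Y_1$ extends to a framing.
\end{enumerate}
Conversely, every framing restricts on $Y_1$ to $T\mapsto P_T$ for some cover
$P$.
\end{lemma}

\begin{proof}
(a) Put $T=d_1f$, $S=d_0f$ and $F=f^{-1}(j)$. Let $(r,s)$ and $(r,s')$ be
elements of $P_f=P_T\times P_S$. The $3$-simplex $g=s_1f$ has edges
$g_{03},g_{13},g_{23}$ equal to $T,S,S$, so it has a lift $(r,s,s')$. The
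restrictions of this lift to the faces $013$ and $023$ are the two given lifts
of $f$.

The restriction of $g$ along $012$ with root $j$ is $s_1F$. Its edge $12$ is a
unit, so a lift of $s_1F$ is determined by its long edge and is therefore
degenerate. Consequently the restrictions of our lift to the edges $01$ and $02$
of $s_1F$ agree. These are the restrictions of $(r,s)$ and $(r,s')$ to $F$.

(b) Let $e:F\to x$ and $e':F'\to x$ satisfy $e\le e'$, with levels $(i,p)$ and
$(i,q)$. Let $f\to x$ be the restriction along $(i,p,q)$ with the root of $e'$.
Then $F'$ is the long edge of $f$ and $F$ is a fibre. The map $P_f\to P_{F'}$ is
surjective, so by (a) the map $P_f\to P_F$ descends to a map $\langle
e,e'\rangle^*:P_{F'}\to P_F$. By construction,
\begin{equation}\label{eq:lift}
e^*\tilde x=\langle e,e'\rangle^*\,e'^*\tilde x\qquad\text{for all }\tilde x\in
P_x.
\end{equation}
The third relation of $\II(X)$ is respected, since $(we,we')$ yields the same
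$f$. It allows us to check the first relation when $x=F$, and the second when
$x$ is a $3$-simplex with long edge $e''$. In both cases every lift of the long
edge extends to $x$, so the relation follows from \eqref{eq:lift}. The same
equation gives $\langle\gamma,1\rangle^*=\gamma^*$ for $\gamma$ in $Y_1$.

Conversely, let $R$ be a framing. Let $P_x$ be the set of families $r_e\in
R(F)$, indexed by all edges $e:F\to x$, such that $r_e=\langle
e,e'\rangle^*r_{e'}$ whenever $e\le e'$. By the third relation this is a
presheaf on $\EE(X)$. Every edge with first level $i$ is $\le x_{in}$, so the
first two relations give $P_x\cong\prod_{i\le n}R(x_{in})$. The last factor is a
singleton because $x_{nn}$ is a unit. Hence $P$ is a cover, and $P_T\cong R(T)$
naturally in $T\in Y_1$.
\end{proof}

\begin{proposition}\label{prop:model}
A separated weak operadic category has a model if and only if it is
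holonomy-free.
\end{proposition}

\begin{proof}
For a cover $P\to X$, the groupoid $Y_1(P)$ is the groupoid of elements of
$T\mapsto P_T$. It is discrete if and only if all automorphism groups act
freely. By Lemmas~\ref{lem:H} and \ref{lem:framing}, such a cover exists if and
only if $X$ is holonomy-free.

It remains to see that such a cover is discrete in all degrees. The groupoid
$Y_0(P)\simeq Y_0(X)$ is discrete by (S1). The functor $Y_2(P)\to Y_1(P)^2$ is a
pullback of the functor in (S2), so it is faithful and $Y_2(P)$ is discrete. The
Segal condition takes care of the higher degrees.
\end{proof}

\section{Rectification of weak operadic categories}

Let $\Mod$ be the $(2,1)$-category of triples $(\catO,X,p)$, where $X$ is
separated and $p:\N\catO\to X$ is a cover. A morphism consists of a strict
operadic functor $K$, a map $\Phi:X\to X'$, and an isomorphism $\Phi p\cong
p'\circ\N K$. By Theorem~\ref{thm:ordered}, $\Mod$ is equivalent to the
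$(2,1)$-category of separated $X$ equipped with a model $P\to X$ and an ordering
of $P$.

\begin{proposition}\label{prop:descent}
The functor $\MOpCat\to\Mod$ sending $(\catO,G)$ to $\N\catO\to\N(\catO,G)$ is
an equivalence.
\end{proposition}

\begin{proof}
Let $p:\N\catO\to X$ be an object of $\Mod$. Replace $X(A)$ by the groupoid with
object set $\N\catO(A)$, whose morphisms are the morphisms between the images in
$X(A)$. This is a strict presheaf, and it is equivalent to $X$ because the
fibres of $p$ are nonempty.

We may now take the objects of $Y_n$ to be the chains of height $n$. Write
$\Gamma$ for $Y_1$, a groupoid with the same objects as $\catO$. A morphism of
chains $T\to T'$ has \emph{components} $T_i\to T'_i$ in $\Gamma$, for $i<n$. The
cover condition says:
\begin{itemize}
\item[(L)] Given a chain $T'$ and morphisms of $\Gamma$ with targets
$T'_0,\dots,T'_{n-1}$, there is exactly one morphism of chains with target $T'$
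and these components. A morphism of $\Gamma$ with trivial target is an identity.
\end{itemize}

\emph{$\Gamma$ is a subgroupoid of $\catO$.} For $\gamma:T\to T'$ in $\Gamma$,
let $\iota\gamma\in\catO(T,T')$ be the source of the morphism with components
$(\gamma,1)$ and target $1_{T'}$. For $f':T'\to S$ and $f:T\to S$ in $\catO$,
and $\delta:S\to S'$ in $\Gamma$, we claim that there are morphisms
\begin{equation}\label{eq:two}
(\gamma,1):f'\circ\iota\gamma\longrightarrow f',\qquad
(1,\delta):f\longrightarrow\iota\delta\circ f .
\end{equation}
For the first, apply (L) to $(\gamma,1,1)$ and the composable pair
$(1_{T'},f')$. The source is the pair $(\iota\gamma,f')$, and we pass to
composites. For the second, let $f''$ be the target of the morphism $(1,\delta)$
with source $f$. Apply (L) to $(1,\delta,1)$ and the pair $(f'',1_{S'})$. The
source is $(f,\iota\delta)$, and passing to composites gives
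$f''=\iota\delta\circ f$.

By \eqref{eq:two} and (L), $\iota$ is a functor, and a morphism
$(\gamma,\delta):f\to f'$ exists if and only if
$f'\circ\iota\gamma=\iota\delta\circ f$. If $\iota\gamma=1$, then $(\gamma,1)$
is an automorphism of an identity, so $\gamma=1$ by (S3). Thus $\iota$
identifies $\Gamma$ with a subgroupoid $G\subset\catO$, and we drop $\iota$ from
the notation.

By (L), morphisms of chains are exactly the natural transformations with
components in $G$. Since $(\gamma,1):\gamma\to1$ induces an isomorphism of
trees, the bijection that $\gamma$ induces through $t$ is its cardinality
$|\gamma|$.

\emph{$G$ is a marking and $X=\N(\catO,G)$.} Restricting
$(\gamma,1):\gamma\to1$ to a fibre gives a morphism of $\Gamma$ with trivial
target. By (L), $\gamma$ is a quasibijection.

Let $\gamma'$ be the restriction of $(\gamma,1):f'\gamma\to f'$ to the fibre
over $j\in|S|$. Restrict the morphism $(\gamma,1,1):(\gamma,f')\to(1,f')$ along
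$[2]\subset[3]$ with root $j$. We get $(\gamma',1):\gamma_j\to1$, where
$\gamma_j$ is the fibre map. Hence $\gamma'=\gamma_j$. In particular, $G$ is
closed under fibre maps.

The morphism $(1,\delta):f\to\delta f$ and the identity of $\delta f$ are two
lifts of $\delta f$ with the same long edge. By Lemma~\ref{lem:framing}(a),
$(1,\delta)$ therefore restricts to identities on the fibres.

So both morphisms in \eqref{eq:two} restrict to fibres as they do in
$\N(\catO,G)$, and every morphism in $Y_2$ is a composite of two such. In
general, the $i$-th component of a restriction along $(\alpha,a)$ is computed on
a fibre of the $2$-simplex with vertices $(\alpha i,\alpha m,n)$. Hence
$X=\N(\catO,G)$, and the functor is essentially surjective.

\emph{Morphisms.} Fix a strict operadic functor $K:\catO\to\catO'$. Since
$\N\catO\to\N(\catO,G)$ is bijective on objects, any morphism of $\Mod$ over $K$
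is uniquely isomorphic to a strict map $\Phi:\N(\catO,G)\to\N(\catO',G')$ that
agrees with $\N K$ on objects. Such a map sends $(\gamma,1):\gamma\to1$ to
$(\Phi\gamma,1):K\gamma\to1$, so $\Phi\gamma=K\gamma$. Thus $\Phi$ exists if and
only if $K(G)\subset G'$, and it is then unique.
\end{proof}

\begin{theorem}\label{thm:rect}
A weak operadic category $X$ is equivalent to some $\N(\catO,G)$ if and only if
it is separated and holonomy-free. It is equivalent to some $\Nhat\catO$ if and
only if it is complete and holonomy-free.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:nerve} and Proposition~\ref{prop:model}.
Conversely, if $X$ is separated and holonomy-free, it has a model $P$. By
Lemma~\ref{lem:covers}, $P\times\Ord$ is again a model, and it is ordered by the
second projection. By Theorem~\ref{thm:ordered} it is some $\N\catO$, and by
Proposition~\ref{prop:descent} we have $X\simeq\N(\catO,G)$. If $X$ is complete,
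then $G$ is maximal by Lemma~\ref{lem:nerve}.
\end{proof}

\subsection*{Dropping the shuffle condition}

Call a marking \emph{cloven} if, for every object $T$ and every permutation
$\pi$ of $|T|$, exactly one morphism of $G$ has target $T$ and cardinality
$\pi$. These lifts form a cleavage in the sense of Markl~\cite{Markl}, whose
terminology we borrow.

\begin{theorem}\label{thm:cloven}
The nerve is an equivalence from the full subcategory of $\MOpCat$ with cloven
markings to the category of weak operadic categories that are presheaves of sets
on $\Lambda$. The discrete weak operadic categories correspond to the cloven
markings with no nontrivial automorphisms.
\end{theorem}

\begin{proof}
Let $X$ be set-valued, so that $t$ is faithful. Conditions (S1)--(S3) hold for
the terminal presheaf, and they follow for $X$ by faithfulness of $t$. Since
$\Aut(A)$ acts freely on $\Ord(A)$, the cover $X\times\Ord$ is discrete. So
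$X\mapsto(X\times\Ord\to X)$ is a functor to $\Mod$. It is fully faithful,
because a map $X\times\Ord\to X'\times\Ord$ over $\Ord$ and over $\Phi:X\to X'$
must be $\Phi\times\Ord$.

Its essential image consists of the triples for which $\N\catO\to X\times\Ord$
is an equivalence; note that this forces $X$ to be set-valued. Both sides are
covers of $X$, so the condition can be tested on lifts of edges. For
$X=\N(\catO,G)$ it says that the morphisms of $G$ with target $T$ correspond
bijectively to the linear orders on $|T|$, that is, that $G$ is cloven. Now
apply Proposition~\ref{prop:descent}. Finally, a separated $X$ is discrete if
and only if $Y_1\simeq G$ is.
\end{proof}

\begin{remark}\label{rem:shuffle}
Up to equivalence, the discrete weak operadic categories are exactly the objects
satisfying conditions (1) and (2) of the Introduction. Indeed, replace each
$Y_n$ by a set, choose an arbitrary order on each $|T|$, and list the summands
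of $d_ny$ in the order of $|y_{n-1,n}|$. In every simplicial identity except the
one for two top faces, the two sides are then the same list. So
Theorem~\ref{thm:cloven} describes what the theorem of \cite{BKW} becomes
without condition (3).
\end{remark}

\section{Operadic categories up to equivalence}

\begin{definition}
A strict operadic functor $K:\catO\to\catO'$ is an \emph{operadic equivalence}
if it is fully faithful, it reflects trivial objects, and every object of
$\catO'$ is joined to an object in its image by an invertible quasibijection.
\end{definition}

\begin{lemma}\label{lem:W}
$K$ is an operadic equivalence if and only if $\Nhat K$ is an equivalence.
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be the maximal markings. The hom-sets of $\catO$ are the fibres
of $Y_2\to Y_1\times Y_1$, the higher $Y_n$ are given by the Segal condition,
and $Y_0$ is a retract of $Y_1$. So $\Nhat K$ is an equivalence if and only if
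$K$ is fully faithful and $G\to G'$ is an equivalence.

Suppose $K$ is fully faithful. If it reflects trivial objects, then it reflects
invertible quasibijections, so $G\to G'$ is full. Conversely, suppose $G\to G'$
is full and $KT$ is trivial. Then $K$ sends the morphism from $T$ to a trivial
object to an identity. That morphism therefore lies in $G$, so $T$ is trivial.
The last clause of the definition is essential surjectivity of $G\to G'$.
\end{proof}

We use the following criterion, a variant of the key lemma of
Hinich~\cite{Hinich}.

\begin{lemma}\label{lem:loc}
Let $L:\mathcal C\to\mathcal D$ be a functor from a category to a
$(2,1)$-category, and let $W$ be the class of morphisms that it inverts. Suppose
that for every $n$, all homotopy fibres of $\Fun([n],\mathcal
C)\to\Fun([n],\mathcal D)$ are weakly contractible categories. Then $L$ induces
an equivalence of $\infty$-categories $\mathcal C[W^{-1}]\simeq\mathcal D$.
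\end{lemma}

\begin{proof}
Let $\Fun([n],\mathcal C)^W$ be the subcategory of transformations with
components in $W$. By Mazel-Gee's theorem~\cite{MG}, the complete Segal space
generated by the simplicial space $[n]\mapsto|\Fun([n],\mathcal C)^W|$ is the
nerve of $\mathcal C[W^{-1}]$. The functor from $\Fun([n],\mathcal C)^W$ to the
maximal $\infty$-groupoid of $\Fun([n],\mathcal D)$ has weakly contractible
fibres. As its target is an $\infty$-groupoid, it is a weak equivalence. So this
simplicial space is already the nerve of $\mathcal D$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $W$ be the class of operadic equivalences. The completed nerve induces an
equivalence
\[
\OpCat[W^{-1}]\ \simeq\ \{\text{complete, holonomy-free weak operadic
categories}\}.
\]
Likewise, the nerve exhibits the $(2,1)$-category of separated, holonomy-free
weak operadic categories as the localisation of $\MOpCat$ at the morphisms it
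inverts.
\end{theorem}

\begin{proof}
We treat both statements together. Let $\mathcal D$ be the $(2,1)$-category in
question. By Proposition~\ref{prop:descent} and Lemma~\ref{lem:nerve}, the
functor to be studied is the projection $(\catO,X,p)\mapsto X$ on the part of
$\Mod$ with $X\in\mathcal D$. In view of Lemma~\ref{lem:W}, it suffices to check
the hypothesis of Lemma~\ref{lem:loc}.

Fix a diagram $X_\bullet=(X^0\to\dots\to X^n)$ in $\mathcal D$. By
Theorem~\ref{thm:ordered}, the fibre $\mathcal F$ over it is the full
subcategory of
\[
\Fun([n],\PrSh(\Lambda))_{/X_\bullet\times\Ord}
\]
on those $P_\bullet$ for which every $P^i\to X^i$ is a model. Here $\Ord$ is
regarded as a constant diagram.

\emph{$\mathcal F$ is nonempty.} Choose models $M^i\to X^i$ by
Proposition~\ref{prop:model}. Define, by descending induction,
\[
Q^n=M^n\times\Ord,\qquad Q^i=M^i\times_{X^{i+1}}Q^{i+1}.
\]
Each $Q^i\to M^i$ is a cover, so $Q^i\to X^i$ is a model by
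Lemma~\ref{lem:covers}. The projections $Q^i\to Q^{i+1}$ lie over $X^i\to
X^{i+1}$. With the ordering pulled back from $Q^n$, we obtain an object
$Q_\bullet$ of $\mathcal F$.

\emph{$\mathcal F$ is weakly contractible.} For $P_\bullet\in\mathcal F$, form
levelwise the zigzag
\[
P_\bullet\longrightarrow P_\bullet\times\Ord\longleftarrow
P_\bullet\times_{X_\bullet}Q_\bullet\longrightarrow Q_\bullet .
\]
The second term is ordered by its second projection, and the third by the
ordering of $Q_\bullet$. Both are covers of $P_\bullet$, hence models of
$X_\bullet$. The first map is the graph of the ordering of $P_\bullet$. The
second is given by the first projection and the ordering of $Q_\bullet$, and the
third is the second projection. All three maps lie over $X_\bullet\times\Ord$
and are natural in $P_\bullet$. They connect the identity functor of $\mathcal
F$ to a constant functor.
\end{proof}

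\section{Examples and counterexamples}

\begin{example}[Bar constructions]
A coloured symmetric operad in sets defines a presheaf of sets on $\Lambda$. Its
value on $A$ is the set of ways to assign a colour to each element of each
level, and to each $a\in A_i$ with $i\geq1$ an operation from the colours of its
preimages to the colour of $a$. The corresponding simplicial groupoid is the
two-sided bar construction. It is Segal, hence a weak operadic category. It is
separated and holonomy-free by Theorems~\ref{thm:cloven} and \ref{thm:rect}. It
is complete, because a $2$-simplex whose fibres are units is degenerate.
\end{example}

\begin{example}[No shuffle presentation]\label{ex:inv}
Take the operad for monoids with an involution satisfying $(uv)^*=v^*u^*$. Its
operations are the words in which each variable occurs once, possibly starred.
The symmetric groups act freely, so its bar construction $X$ is discrete. By
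Remark~\ref{rem:shuffle}, $X$ may be taken to satisfy conditions (1) and (2).

Substituting $T=x_1x_2^*$ into the unary operation $x^*$ gives $x_2x_1^*$, which
is $T$ with its inputs exchanged. So there is a $2$-simplex whose long edge and
only fibre are both $T$, and for which \eqref{eq:inj} is the transposition of
$|T|$. No linear order makes this map monotone. Hence $X$ has no ordering, and
it is not equivalent to $\N\catO$ for any $\catO$.
\end{example}

\begin{example}[Holonomy]\label{ex:hol}
Let $M$ be the groupoid with objects $0,1,2,\dots$ and only automorphisms, with
$\Aut(0)=0$ and $\Aut(n)=\mathbb Z/2$ for $n>0$. Addition of objects and of
morphisms makes $M$ strict monoidal. Let $X$ be $\SSS$ of its bar construction,
so that $Y_n=M^n$. This is a weak operadic category. The functor
$(F,S)\mapsto(F+S,S)$ is faithful. The degeneracy $S\mapsto(0,S)$ is full, and
its image consists of all $2$-simplices whose fibre is a unit. So $X$ is
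complete.

Let $\gamma$ be the nontrivial automorphism of the object $1$. The automorphism
$w=(\gamma,\gamma)$ of the $2$-simplex $(1,1)$ is the identity on the long edge
$e'$, and is $\gamma$ on the fibre $e$. Hence
\[
\langle e,e'\rangle=\langle we,we'\rangle=\langle e\gamma,e'\rangle=\langle
e,e'\rangle\langle\gamma,1\rangle .
\]
So $X$ is not holonomy-free, and it is not equivalent to the nerve of any marked
operadic category.
\end{example}

The next application concerns the weak unary operadic categories of \cite{MT}.
Recall that \emph{unary} means that all objects have cardinality $1$.

\begin{corollary}\label{cor:ker}
Let $\mathcal A$ be a small category with a zero object and kernels. There are a
unary operadic category $\catO$ and an equivalence $\catO\simeq\mathcal A$ under
which the fibre functors are isomorphic to the kernel functors.
\end{corollary}

\begin{proof}
Let $Y_n$ be the groupoid of diagrams $(x_{ij})_{0\le i\le j\le n}$ in $\mathcal
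A$ such that $x_{ii}$ is a zero object and $x_{ij}\to x_{ik}$ is a kernel of
$x_{ik}\to x_{jk}$ whenever $i\le j\le k$. These groupoids form a simplicial
groupoid; put $X=\SSS Y$.

Any chain $x_{0n}\to\dots\to x_{n-1,n}$ extends to such a diagram, uniquely up
to unique isomorphism, by setting $x_{ij}=\ker(x_{in}\to x_{jn})$. Indeed,
$x_{jk}\to x_{jn}$ is monic, so the kernel of $x_{ik}\to x_{jk}$ is $x_{ij}$.
Thus $Y_{k+1}$ is equivalent to the groupoid of functors $[k]\to\mathcal A$, and
$X$ is a complete weak operadic category.

Sending a generator with levels $(i,p)$ and $(i,q)$ to $x_{ip}\to x_{iq}$
defines a functor $\II(X)\to\mathcal A$. It takes all morphisms to
monomorphisms, and it is faithful on $Y_1$. If $F$ admits a morphism to a unit
in $\II(X)$, then it is a subobject of zero, so it has no nontrivial
automorphisms. Otherwise $\sim$ is trivial on morphisms out of $F$, and
$c\gamma=c$ implies $\gamma=1$ because the image of $c$ is monic. So $X$ is
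holonomy-free.

By Theorem~\ref{thm:rect}, $X\simeq\Nhat\catO$ for some $\catO$, which is unary
since all the sets $|T|$ are singletons. On $Y_{\bullet+1}$ this gives an
equivalence $\catO\simeq\mathcal A$. Compatibility with the top faces on $Y_2$
and $Y_3$ identifies fibres and fibre maps with kernels and the induced maps.
\end{proof}

\section{Invariance of operads}

Let $(V,\otimes,I)$ be a symmetric monoidal category and $X$ a weak operadic
category. An \emph{$X$-operad} is a functor $\calP:Y_1\op\to V$ with units
$I\to\calP(s_0v)$ and composition laws
\[
\mu_f:\bigotimes_{j\in|d_0f|}\calP(f^{-1}(j))\otimes\calP(d_0f)\longrightarrow
\calP(d_1f),
\]
natural in $v\in Y_0$ and $f\in Y_2$. We require
\begin{equation}\label{eq:assoc}
\mu_f\circ(1\otimes\mu_g)=\mu_{gf}\circ\bigl(\textstyle\bigotimes_i\mu_{f_i}
\otimes1\bigr)
\end{equation}
for each $3$-simplex $T\xrightarrow{f}S\xrightarrow{g}R$. We also require that
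inserting units in the fibre slots of $\mu_{s_0T}$, or in the last slot of
$\mu_{s_1T}$, gives the identity. Morphisms are the natural transformations
preserving units and composition laws. Equivalent $X$ have equivalent categories
of operads, and $\N\catO$-operads are the $\catO$-operads of \cite{BM}.

\begin{proposition}
Restriction along $\N\catO\to\N(\catO,G)$ is an equivalence on categories of
operads.
\end{proposition}

\begin{proof}
Let $\calP$ be an $\catO$-operad. For $\sigma:T\to T'$ in $G$, naturality of
$\mu$ along $(\sigma,1):\sigma\to1$ forces $\calP(\sigma):\calP(T')\to\calP(T)$
to be $\mu_\sigma$ with units inserted in the fibre slots. Take this as the
definition. The first unit law gives $\calP(1)=1$.

Let $\rho\in G$. In \eqref{eq:assoc} for the pair $(f,\rho)$, the fibre maps
$f_i$ have trivial codomain. Inserting units and using the second unit law gives
\[
\mu_f\circ(1\otimes\calP(\rho))=\mu_{\rho f}.
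\]
This is naturality along $(1,\rho)$. Taking $f=\sigma$, it also gives
$\calP(\sigma)\calP(\rho)=\calP(\rho\sigma)$. Next, inserting units for the
fibres of $\sigma$ in \eqref{eq:assoc} for the pair $(\sigma,f)$ gives
\[
\calP(\sigma)\circ\mu_f=\mu_{f\sigma}\circ\bigl(\textstyle\bigotimes_j
\calP(\sigma_j)\otimes1\bigr).
\]
This is naturality along $(\sigma,1)$. So $\calP$ extends uniquely to an
$\N(\catO,G)$-operad. Morphisms of $\catO$-operads commute with the maps
$\calP(\sigma)$, since these are built from units and composition laws.
\end{proof}

Together with Lemma~\ref{lem:W}, this shows that the localisation in the Main
Theorem does not change the theory of operads.

\begin{corollary}\label{cor:operads}
An operadic equivalence induces an equivalence between the categories of operads
in any symmetric monoidal category. For every complete, holonomy-free weak
operadic category $X$, the $X$-operads are the operads over a strict operadic
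category, namely over any $\catO$ with $\Nhat\catO\simeq X$. \qed
\end{corollary}

\end{document}
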